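\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bM{\mathbb{M}}
\newcommand\cM{\mathcal{M}}
\newcommand\cV{\mathcal{V}}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\dv{\operatorname{div}}

\begin{document}

\title[Second derivatives without weights]{On second derivative estimates without weights for elliptic and parabolic equations with superlinear or singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For dissipative drifts of arbitrary polynomial growth we find a condition on the flow of the drift which is necessary and sufficient for the parabolic $L_p$ estimate of second derivatives with respect to Lebesgue measure. For the drift $-x|x|^2$ it reads $p>d/2$. We also prove an estimate, uniform in the viscosity, in which an arbitrary Sobolev drift enters only through the norm of its gradient. The leading coefficients are measurable in $t$ and VMO in $x$.
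\end{abstract}

\maketitle

\section{Introduction}

This paper is about the inequality
\begin{equation}\label{main}
\|D^2u\|_{L_p}\le N\|\partial_tu+Lu-\lambda u\|_{L_p},\qquad Lu=a^{ij}D_{ij}u+b^iD_iu,
\end{equation}
and its elliptic counterpart in the whole space. The matrix $a$ is bounded and uniformly elliptic, the drift $b$ is unbounded, and both norms refer to Lebesgue measure. We ask how fast $b$ may grow and how singular it may be.

Krylov \cite{Kr09} proved \eqref{main}, together with a bound for $\lambda u$, for VMO leading coefficients and for drifts whose oscillation over small balls is controlled uniformly in the center. Such drifts grow at most linearly. For smoother $a$, Lipschitz drifts are treated in \cite{MPV} and certain drifts of order $|x|\log|x|$ in \cite{PRS}. Faster growth is allowed in \cite{CF} and \cite{MPRS} at the price of a large zeroth-order term.

None of this applies to drifts such as $-x|x|^2$, which are common in applications. For them the diffusion comes down from infinity in finite time, and its semigroup does not map $L_p$ into itself (see \cite{AL}). These equations have been studied instead in H\"older spaces (\cite{Lu}, \cite{Ce}), in spaces built on the invariant measure (\cite{DaL}, \cite{MPRS}), and through pointwise bounds which grow with the local size of $b$ (\cite{XXZ}).

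Our main result, Theorem \ref{thm:crit}, shows that the obstruction concerns $u$ and not $D^2u$. For dissipative drifts growing like any power of $|x|$ we give a condition on the flow of $b$ which is necessary and sufficient for \eqref{main}. Under this condition we solve the equation for every right-hand side in $L_p$. The admissible exponents form a half-line $p>p_*$, where $p_*$ does not depend on $a$. For polynomial drifts $p_*$ is expressed through Lyapunov exponents at infinity. For instance, if $d\ge2$ and $b=-DU$, then
\begin{equation}\label{examples}
\begin{array}{lll}
U=|x|^{2n},\ n\ge2,&\text{gives}&p_*=d/2,\\[3pt]
U=|x|^4+c\sum_i(x^i)^4,\ c\ge0,&\text{gives}&p_*=\frac d2+\frac{c(3d-5)}{2(d-1)},\\[3pt]
U=\sum_i(x^i)^4&\text{gives}&p_*=\infty.
\end{array}
\end{equation}
So the answer is governed by the anisotropy of the contraction rather than by the rate of growth. We know of no earlier estimate of type \eqref{main} for drifts of this kind. Two limitations should be stated: the drift has to be $C^2$ in $x$ with power bounds, and for elliptic equations we prove necessity only in a radial example.

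The second result, Theorem \ref{thm:sob}, concerns singularities. The existing $W^2_p$ theory reaches drifts in scale-invariant Morrey classes (see \cite{Kr26} and its references). We prove that for any drift, any $\nu>0$, and $1/p=1/r+1/s$,
\begin{equation}\label{visc}
\nu\|D^2u\|_{L_p}\le N\big(\|\partial_tu+\nu\Delta u+b^iD_iu\|_{L_p}+\|Db\|_{L_r}\|u\|_{L_s}\big),
\end{equation}
where $N$ depends only on $d,p,r$. No smallness and no condition on $\dv b$ are needed, and $r$ may lie far below the critical value $(d+2)/2$. In particular, bounded solutions have two derivatives in $L_p$ as soon as the drift has one. For $p=2$ one can get \eqref{visc} by integrating by parts. For general $p$, the estimates uniform in $\nu$ that we know of either require a Lipschitz drift (\cite[Chapter 3]{BCD}) or give regularity of logarithmic order (\cite{BN}, \cite{MS}).

Both proofs test the equation against kernels which travel with the drift. Localization along trajectories is the idea of \cite{KP} and \cite{Kr09}. Dyadic blocks are followed along a flow in \cite{Hm}, Gaussian approximations along a flow are used in \cite{DM}, and the role of the maximal function of $Db$ is known from \cite{CD}. We add two observations. First, a dissipative flow can contract the Hessian in $L_p$ while it amplifies $u$. Second, if trajectories are killed at a rate given by the maximal function of $Db$, then the commutator with the drift becomes a term of lower order.

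We write $z=(t,x)$ and $\bR^{d+1}_T=(T,\infty)\times\bR^d$ for $T\in[-\infty,\infty)$. The symbol $D$ refers to $x$ only, $Db=(D_jb^i)$, and matrices carry the operator norm. Further, $\jb x=(1+|x|^2)^{1/2}$, $B_r(x)$ is a ball, $B_r=B_r(0)$, and $\bM$ is the Hardy--Littlewood maximal operator in $x$. Repeated indices are summed, and $p\in(1,\infty)$ throughout.

The results are stated in Sections \ref{sec:ell} and \ref{sec:par}, and Section \ref{sec:aux} collects the tools. Theorem \ref{thm:sob} is proved in Section \ref{sec:sob}. It is then used in the proof of Theorem \ref{thm:crit}, which occupies Sections \ref{sec:suf} and \ref{sec:nec}. In Section \ref{sec:ex} we compute $p_*$. The letter $N$ stands for constants which may change from line to line. Dependence on auxiliary parameters is shown by subscripts.

\section{Main result for the elliptic case}\label{sec:ell}

The assumptions are stated for time-dependent coefficients, so that they also serve in the next section.

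\begin{assumption}\label{as:a}
The functions $a^{ij}=a^{ji}$ and $b^i$ are Borel, and for some $\delta,K>0$ we have $\delta|\xi|^2\le a^{ij}\xi^i\xi^j\le K|\xi|^2$ for all $t,x,\xi$.
\end{assumption}

This assumption is always in force. Set
$$
a^\#(\rho)=\sup_{t,x}\sup_{r<\rho}\fint_{B_r(x)}\fint_{B_r(x)}|a(t,y)-a(t,y')|\,dy\,dy'.
$$

\begin{assumption}\label{as:b}
(i) $a^\#(\rho)\to0$ as $\rho\downarrow0$.

(ii) The function $b$ is $C^2$ in $x$, and there is $m>0$ such that for all $t,x,\xi$
$$
|D^jb|\le K\jb x^{m+1-j}\quad(j=0,1,2),
$$
$$
x\cdot b\le K-\delta\jb x^{m+2},\qquad \xi\cdot(Db)\xi\le K|\xi|^2.
$$
\end{assumption}

For $z=(t,x)$ and $\sigma\ge0$ define the flow of the drift by
$$
X_\sigma=x+\int_0^\sigma b(t+\sigma',X_{\sigma'})\,d\sigma',
$$
and put $Z_\sigma=(t+\sigma,X_\sigma)$, $F_\sigma=D_xX_\sigma$, $J_\sigma=\det F_\sigma$. We say that \emph{condition $(C_p)$ holds} if there are $\theta<1$ and $C$ such that
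\begin{equation}\label{Cp}
|F_\sigma|^{2p}\le CJ_\sigma\,(1+\sigma\jb x^m)^\theta\qquad\text{for all }z\text{ and all }\sigma\in[0,1].
\end{equation}
By Lemma \ref{lem:crit} below, under Assumption \ref{as:b} the exponents $p>1$ satisfying $(C_p)$ form an interval $(p_*,\infty)$ with $\max(1,d/2)\le p_*\le\infty$.

\begin{theorem}\label{thm:ell}
Let $a,b$ be independent of $t$ and satisfy Assumption \ref{as:b}, and let $p>p_*$. Then there are $\lambda_0$ and $N$ such that for $\lambda\ge\lambda_0$ and $f\in L_p(\bR^d)$ the equation $Lu-\lambda u=f$ has exactly one bounded solution with $D^2u\in L_p(\bR^d)$, and
$$
\sup|u|+\|D^2u\|_{L_p(\bR^d)}\le N\|f\|_{L_p(\bR^d)}.
$$
\end{theorem}

The theorem is deduced from its parabolic version in the next section. For $b=-x\jb x^m$ it applies to all $p>\max(1,d/2)$, whatever $m$ is. We show in Section \ref{sec:ex} that its conclusion is then false for $1<p\le d/2$.

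\section{Main results for the parabolic case}\label{sec:par}

Let $\cV_p(T)$ be the space of functions on $\bR^{d+1}_T$ such that $\partial_tu$ is locally in $L_p$ and
$$
\|u\|_{\cV_p(T)}:=\|D^2u\|_{L_p(\bR^{d+1}_T)}+\big\|\sup_x|u(\cdot,x)|\big\|_{L_p(T,\infty)}<\infty.
$$

\begin{theorem}\label{thm:crit}
Under Assumption \ref{as:b} the following are equivalent.

{\rm(i)} Condition $(C_p)$ holds.

{\rm(ii)} There are $\lambda\ge0$ and $N$ such that for all $T\in\bR$ and $u\in C_0^\infty(\bR^{d+1})$
\begin{equation}\label{apr}
\|D^2u\|_{L_p(\bR^{d+1}_T)}\le N\|\partial_tu+Lu-\lambda u\|_{L_p(\bR^{d+1}_T)}.
\end{equation}

{\rm(iii)} There are $\lambda_0$ and $N$ such that for all $\lambda\ge\lambda_0$, $T\in[-\infty,\infty)$, and $f\in L_p(\bR^{d+1}_T)$ the equation $\partial_tu+Lu-\lambda u=f$ has exactly one solution in $\cV_p(T)$, and $\|u\|_{\cV_p(T)}\le N\|f\|_{L_p(\bR^{d+1}_T)}$.
\end{theorem}

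Clearly (iii) implies (ii). If $f=0$ for $t\ge S$, then so is $u$, by uniqueness with $T=S$. After multiplying by an exponential, (iii) therefore also solves the Cauchy problem with zero data on finite time intervals, for any $\lambda$.

The next theorem does not use Assumption \ref{as:b}.

\begin{theorem}\label{thm:sob}
Let $r,s\in[p,\infty]$ and $1/r+1/s=1/p$. There are $\gamma>0$ and $N$, depending only on $d,\delta,K,p,r$, with the following property. Suppose that $a^\#(\rho_0)\le\gamma$ for some $\rho_0\in(0,\infty]$, that $b$ is locally in $L_p(\bR^{d+1})$, and that $Db\in L_r(\bR^{d+1}_T)$. Then for $\lambda\ge0$ and $u\in C_0^\infty(\bR^{d+1})$
$$
\|D^2u\|_{L_p}\le N\big(\|\partial_tu+Lu-\lambda u\|_{L_p}+\|Db\|_{L_r}\|u\|_{L_s}+\rho_0^{-2}\|u\|_{L_p}\big),
$$
where all norms are taken over $\bR^{d+1}_T$.
\end{theorem}

\begin{remark}
For constant $a$ one can take $\rho_0=\infty$, and rescaling time gives \eqref{visc}. The elliptic version of the theorem follows if one applies it to $u(x)\chi(t/n)$ and $b(x)1_{|t|<n}$, where $\chi\in C_0^\infty(-1,1)$, divides by $n^{1/p}$, and lets $n\to\infty$.
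\end{remark}

\begin{corollary}\label{cor:reg}
Let $\Omega'\Subset\Omega\subset\bR^{d+1}$ be open, $\nu\in(0,1]$, and $b,Db,f\in L_p(\Omega)$. Let $u$ be a bounded distributional solution of
$$
\partial_tu+\nu\Delta u+\dv(bu)-u\dv b=f\quad\text{in }\Omega.
$$
Then, with $N=N(d,p,\Omega',\Omega)$,
$$
\nu\|D^2u\|_{L_p(\Omega')}\le N\|f\|_{L_p(\Omega)}+N\big(1+\|b\|_{L_p(\Omega)}+\|Db\|_{L_p(\Omega)}\big)\sup_\Omega|u|.
$$
\end{corollary}

\begin{proof}
The mollification $u_\varepsilon$ of $u$ in $x$ satisfies the same equation with the right-hand side $f_\varepsilon+r_\varepsilon$. Locally $\|r_\varepsilon\|_{L_p}\le N\|Db\|_{L_p(\Omega)}\sup|u|$, which is the commutator estimate of \cite{DL}. Take a cut-off function $\zeta$ and cut $b$ off outside its support. Mollifying in $t$, we see that \eqref{visc} with $r=p$, $s=\infty$ applies to $\zeta u_\varepsilon$. It bounds $\nu\|D^2(\zeta u_\varepsilon)\|_{L_p}$ by the required expression plus $N\nu\||D\zeta|\,|Du_\varepsilon|\|_{L_p}$. Since $D^2u_\varepsilon$ is bounded, the last term is removed by the usual interpolation and iteration over nested cylinders. Now let $\varepsilon\downarrow0$.
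\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
We use a device from \cite{Kr09}. For large $\lambda$ let $v\in\cV_p(0)$ solve $\partial_tv+Lv-(\lambda-1)v=e^{-t}f$. For each $t_0>0$ the function $e^{t_0}v(t+t_0,x)$ solves the same equation. Hence $v=e^{-t}u(x)$, and $u$ has the required properties. Conversely, every solution $u$ in the stated class produces such a $v$, which gives uniqueness.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

We recall the classical case (\cite[Theorem 6.4.1]{book}). If Assumption \ref{as:b}(i) holds and $b$ is bounded, then for all large $\lambda$ and all $T$ the operator $\partial_t+L-\lambda$ maps $W^{1,2}_p(\bR^{d+1}_T)$ onto $L_p(\bR^{d+1}_T)$, and
\begin{equation}\label{class}
\lambda\|v\|_{L_p}+\lambda^{1/2}\|Dv\|_{L_p}+\|D^2v\|_{L_p}\le N\|\partial_tv+Lv-\lambda v\|_{L_p}.
\end{equation}

In the rest of this section and in Sections \ref{sec:suf}--\ref{sec:ex}, Assumption \ref{as:b} is in force. Put
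$$
V=\jb x^m,\qquad\rho=V^{-1/2},\qquad\omega=\jb x^{-1},
$$
and let $V_\sigma$ and $\rho_\sigma$ be the values of $V$ and $\rho$ at $X_\sigma$.

\begin{lemma}\label{lem:flow}
For $0\le\sigma\le\sigma'\le1$
\begin{equation}\label{flow}
N^{-1}(V^{-1}+\sigma)\le V_\sigma^{-1}\le N(V^{-1}+\sigma),\qquad|F_{\sigma'}F_\sigma^{-1}|\le N.
\end{equation}
If $0\le\theta<1$ and $g\ge0$ is Borel, then
\begin{equation}\label{hardy}
\int_{\bR^{d+1}_T}\int_0^1J_\sigma V^\theta V_\sigma^{1-\theta}g(Z_\sigma)\,d\sigma\,dz\le N_\theta\int_{\bR^{d+1}_T}g\,dz.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $V_\sigma^{-1}$ is $-m\jb{X_\sigma}^{-m-2}X_\sigma\cdot b(Z_\sigma)$. It is at most $mK$, and it is at least $m\delta/2$ while $V_\sigma^{-1}$ is below a certain constant. Since $V^{-1}\le1$, this gives the first two inequalities. The third follows from the one-sided bound on $Db$.

For each $\sigma$ change variables to $z'=Z_\sigma$. The left side of \eqref{hardy} is at most
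$$
\int_{\bR^{d+1}_T}g(z')V(x')^{1-\theta}\int_0^{\sigma^*}V(x_\sigma)^\theta\,d\sigma\,dz'.
$$
Here $x_\sigma$ is the position at time $t'-\sigma$ of the trajectory through $z'$, and $\sigma^*$ is the supremum of those $\sigma\le1$ for which it exists. Apply \eqref{flow} with starting times close to $t'-\sigma^*$. This gives $V(x_\sigma)\le N/(\sigma^*-\sigma)$, and in particular $\sigma^*\le N/V(x')$. So the inner integral is at most $N_\theta V(x')^{\theta-1}$.
\end{proof}

Along a trajectory we also use the time $\tau(\sigma)=\int_0^\sigma V_{\sigma'}\,d\sigma'$. By \eqref{flow}, $\tau(\sigma)$ is comparable to $\log(1+\sigma V)$ for $\sigma\le1$. For $\tau=\tau(\sigma)\le\tau'=\tau(\sigma')$ set
$$
k_z(\tau,\tau')=|F_{\sigma'}F_\sigma^{-1}|^{2p}\,\frac{J_\sigma V_{\sigma'}}{J_{\sigma'}V_\sigma}.
$$
Since $|Db|+\omega|b|\le2KV$, we have
\begin{equation}\label{sub}
k_z(\tau,\tau'')\le k_z(\tau,\tau')k_z(\tau',\tau''),\qquad k_z(\tau,\tau')\le e^{N(\tau'-\tau)}.
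\end{equation}

\begin{lemma}\label{lem:crit}
{\rm(i)} Condition $(C_p)$ holds if and only if, for some $\Lambda>0$,
\begin{equation}\label{finite}
\limsup_{|x|\to\infty}\,\sup_tk_z(0,\Lambda)<1.
\end{equation}

{\rm(ii)} The exponents $p>1$ satisfying $(C_p)$ form an open, possibly empty, half-line, and all of them exceed $d/2$.
\end{lemma}

\begin{proof}
(i) By \eqref{flow}, $(C_p)$ says that $k_z(0,\tau(\sigma))\le Ne^{-\varepsilon\tau(\sigma)}$ for $\sigma\le1$, with some $\varepsilon>0$. This implies \eqref{finite} for large $\Lambda$.

Conversely, let $k_z(0,\Lambda)\le\kappa<1$ for $|x|\ge R$. Cut off from $[0,\tau(\sigma)]$ consecutive intervals of length $\Lambda$, as long as the trajectory is outside $B_R$ at their left ends. The remaining interval either is shorter than $\Lambda$ or starts in $B_R$. In both cases its length is bounded, by \eqref{flow}. Now \eqref{sub} gives the exponential bound.

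(ii) We have $(1+\sigma V)^{-N}\le|F_\sigma|\le N$. Hence $(C_p)$ survives any increase and a small decrease of $p$. It remains to show that $(C_{d/2})$ is impossible for $d\ge3$. Suppose that it holds, with $\theta\ge0$. For $\sigma\in[1/2,1]$ all points $X_\sigma$ lie in a fixed ball. Taking for $g$ in \eqref{hardy} the indicator of a large cylinder, we find that $\int_{\bR^d}|F_\sigma|^d\,dx<\infty$ for some $t$ and $\sigma$.

The map $x\mapsto X_\sigma$ is open. So for $r\ge1$ the image of $\partial B_r$ has diameter at least $c_0>0$, the diameter of the image of $B_1$. Morrey's inequality on the sphere gives $c_0^d\le Nr\int_{\partial B_r}|F_\sigma|^d$. This contradicts the integrability of $|F_\sigma|^d$.
\end{proof}

Fix $q\in(1,p)$ and set
$$
\cM g(x)=\sup_{0<\varrho\le1}\Big(\varrho^{-d}\int_{\bR^d}e^{-|y|/\varrho}|g(x+y)|^q\,dy\Big)^{1/q}.
$$
If a positive weight satisfies $w(x)\le N_0w(y)(1+|x-y|)^{N_0}$, then $w\cM g\le N(\bM|wg|^q)^{1/q}$. Consequently
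\begin{equation}\label{max}
\|w\cM g\|_{L_p}\le N\|wg\|_{L_p},
\end{equation}
where $N$ depends on $w$ only through $N_0$.

Let $n_0=2m+d+2$. Call $u$ a \emph{tempered solution} if
$$
\omega^{n_0}(|u|+|Du|+|D^2u|)\in L_p(\bR^{d+1}_T),\qquad f:=\partial_tu+Lu-\lambda u\in L_p(\bR^{d+1}_T).
$$
Then $\partial_tu$ is in $L_p$ with a polynomial weight.

We freeze the coefficients at a point $z$. Let $\bar a(z)$ be the mean of $a(t,\cdot)$ over $B_{\rho(x)}(x)$, let $b_z(y)=b(z)+Db(z)(y-x)$, and put
\begin{align*}
\phi_z(y)&=\big(\partial_tu+\bar a^{ij}(z)D_{ij}u+b_z^iD_iu-\lambda u\big)(t,y)\\
&=\big(f-(a^{ij}-\bar a^{ij}(z))D_{ij}u-(b^i-b^i_z)D_iu\big)(t,y).
\end{align*}
Taylor's formula and the identity $V\rho^2=1$ give
\begin{equation}\label{taylor}
|b(t,y)-b_z(y)|\le N\omega(y)\big(1+|y-x|/\rho(x)\big)^N.
\end{equation}
Since $\rho(x)\to0$, Assumption \ref{as:b}(i) shows that for each fixed $H$ the mean of $|a-\bar a(z)|$ over $B_{H\rho(x)}(x)$ tends to zero as $|x|\to\infty$, uniformly in $t$. Also $a$ is bounded. Hence, by H\"older's inequality, there is a bounded function $\eta(x)\ge\rho^2(x)$, tending to zero at infinity, such that
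\begin{equation}\label{Theta}
\rho^{-d}\int_{\bR^d}e^{-2|y-x|/\rho}|\phi_z(y)|\,dy\le N\Theta(z),\qquad\Theta:=\cM f+\cM(\omega Du)+\eta\cM(D^2u).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $u$ be a tempered solution, $z\in\bR^{d+1}_T$, $\varepsilon\in(0,1]$, and $4^{-m}\varepsilon\le hV(x)\le4^m\varepsilon$. There are Gaussian densities $\Gamma_\sigma$, $0\le\sigma\le1$, such that $\Gamma_0$ has mean $x$ and covariance $h\,\mathrm{Id}$,
\begin{equation}\label{gauss}
|D^j\Gamma_\sigma(y)|\le N_\varepsilon\rho_\sigma^{-d-j}e^{-2|y-X_\sigma|/\rho_\sigma},\qquad j=0,2,
\end{equation}
and the functions $g_\sigma=\int\Gamma_\sigma u(t+\sigma,y)\,dy$ and $G_\sigma=\int D^2\Gamma_\sigma\,u(t+\sigma,y)\,dy$ satisfy
\begin{align}
\frac d{d\sigma}\big(e^{-\lambda\sigma}g_\sigma\big)&=e^{-\lambda\sigma}\int\Gamma_\sigma\phi_{Z_\sigma}\,dy,\label{id0}\\
\frac d{d\sigma}\big(e^{-\lambda\sigma}F_\sigma^*G_\sigma F_\sigma\big)&=e^{-\lambda\sigma}F_\sigma^*\Big(\int D^2\Gamma_\sigma\,\phi_{Z_\sigma}\,dy\Big)F_\sigma.\label{id2}
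\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma_\sigma$ have mean $X_\sigma$ and covariance
$$
Q_\sigma=hF_\sigma F_\sigma^*+2\int_0^\sigma F_\sigma F_{\sigma'}^{-1}\,\bar a(Z_{\sigma'})\,(F_\sigma F_{\sigma'}^{-1})^*\,d\sigma'.
$$
By \eqref{flow}, $Q_\sigma\le N\rho_\sigma^2$. For a lower bound use the first term if $\sigma\le1/V$, and the integral over $[\sigma/2,\sigma]$ otherwise. In each case $|Db|$ has a bounded integral over the relevant part of the trajectory, so $Q_\sigma\ge N^{-1}\varepsilon\rho_\sigma^2$. This proves \eqref{gauss}.

The density $\Gamma_\sigma$ solves the forward equation
$$
\partial_\sigma\Gamma=\bar a^{ij}(Z_\sigma)D_{ij}\Gamma-\dv(b_{Z_\sigma}\Gamma),
$$
which gives \eqref{id0}. For every $\xi\in\bR^d$ the function $\Gamma_\sigma(y-F_\sigma\xi)$ solves the same equation, because $X_\sigma+F_\sigma\xi$ is a trajectory of the affine field $b_{Z_\sigma}$. Write \eqref{id0} for this function and differentiate twice in $\xi$ at $\xi=0$. The result is \eqref{id2}.
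\end{proof}

\section{Proof of Theorem \ref{thm:sob}}\label{sec:sob}

Besides the Littlewood--Paley inequality we use two standard facts (see \cite{Gr}). By the Fefferman--Stein theorem, the maximal operator is bounded in $L_{p_1}(\ell_{p_2})$ for $1<p_1,p_2<\infty$. By the Coifman--Rochberg--Weiss theorem, if $S$ is a convolution operator whose kernel satisfies $|\hat k|\le A$ and $|k|+|x|\,|Dk|\le A|x|^{-d}$, then the norm of the commutator $[g,S]$ in $L_p$ is at most $NA\|g\|_{BMO}$.

Set $b=0$ for $t\le T$ and mollify it in $(t,x)$. This does not increase $\|Db\|_{L_r}$, and $b^iD_iu$ converges in $L_p$. So we may assume that $b$ is smooth and $Db$ is bounded. The flow then consists of diffeomorphisms of $\bR^d$. Write $f=\partial_tu+Lu-\lambda u$ and $\|\cdot\|_p$ for the norm in $L_p(\bR^{d+1}_T)$.

Since $1/r+1/s<1$, we can fix finite exponents with $1<r_0<r$ and $s_0:=r_0/(r_0-1)<s_1<s$. Put
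$$
W=d\,(\bM|Db|^{r_0})^{1/r_0}\ge|\dv b|,\qquad U_0=(\bM|u|^{s_1})^{1/s_1},\qquad U_1=\bM|Du|.
$$

{\em Step 1. A formula along trajectories.}
Take $\varphi\in C_0^\infty(\{1/2<|\xi|<2\})$ with $\sum_k\varphi(2^{-k}\xi)=1$ for $\xi\ne0$, and let $\Pi_k$ be the multiplier $\varphi(2^{-k}\xi)$. Below $k$ runs over the integers with $2^k\rho_0\ge1$. Then
\begin{equation}\label{LP}
\|D^2u\|_p\le N\Big\|\Big(\sum_k|4^k\Pi_ku|^2\Big)^{1/2}\Big\|_p+N\rho_0^{-2}\|u\|_p.
\end{equation}
Fix $z$ and $k$. Let $Q=\int_0^\sigma a(Z_{\sigma'})\,d\sigma'$, and let $\Pi$ be the multiplier $\varphi(2^{-k}\xi)e^{-Q\xi\cdot\xi}$. Put
$$
E=\exp\Big(-\lambda\sigma-2\int_0^\sigma W(Z_{\sigma'})\,d\sigma'\Big).
$$
The function $E\,(\Pi u)(Z_\sigma)$ equals $\Pi_ku(z)$ at $\sigma=0$ and vanishes for large $\sigma$. Differentiating it in $\sigma$ we obtain
\begin{equation}\label{rep}
\Pi_ku(z)=-\int_0^\infty E\,\big(\Pi f+[a^{ij},\Pi]D_{ij}u+[b^iD_i,\Pi]u-2W\Pi u\big)(Z_\sigma)\,d\sigma.
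\end{equation}
Since $W\ge|\dv b|$, we have
\begin{equation}\label{kill}
E\le J_\sigma^{1/p}\exp\Big(-\int_0^\sigma W(Z_{\sigma'})\,d\sigma'\Big).
\end{equation}
Also, every derivative of $\varphi(\xi)\exp(-4^kQ\xi\cdot\xi)$ is bounded by a constant times $e_k(\sigma):=\exp(-\delta4^k\sigma/8)$.

{\em Step 2. The terms containing $f$ and $a$.}
Let $\psi\in C_0^\infty(\{1/4<|\xi|<3\})$ equal one on the support of $\varphi$. For $n\in\mathbb Z^d$ let $S_{k,n}$ be the multiplier $\psi(2^{-k}\xi)\exp(i2^{-k}n\cdot\xi)$. Expansion in a Fourier series on $(-\pi,\pi)^d$ gives $\Pi=\sum_nc_nS_{k,n}$, where $|c_n|\le N_le_k(\sigma)(1+|n|)^{-l}$ for every $l$. So the first two terms in the parentheses in \eqref{rep} are bounded by $N_le_kG_k$, where
$$
G_k=\sum_n(1+|n|)^{-l}\big(|S_{k,n}f|+|[a^{ij},S_{k,n}]D_{ij}u|\big).
$$
Write $a=a'+a''$, where $a''$ is the mollification of $a$ in $x$ at scale $\rho_0$, and $a''=0$ if $\rho_0=\infty$. Then $\|a'(t,\cdot)\|_{BMO}\le N\gamma$ and $|Da''|\le N\gamma/\rho_0$.

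For any choice of signs, finite sums $\sum_k\pm S_{k,n}$ satisfy the above kernel conditions with $A\le N(1+|n|)^N$. Together with Khintchine's inequality this bounds the square functions of $S_{k,n}f$ and $[a',S_{k,n}]D^2u$. For $a''$ we use the pointwise estimate
$$
|[a'',S_{k,n}]g|\le N(1+|n|)^N\gamma\,(2^k\rho_0)^{-1}\bM g.
$$
Fixing a large $l$, we get
\begin{equation}\label{Gk}
\Big\|\Big(\sum_kG_k^2\Big)^{1/2}\Big\|_p\le N\|f\|_p+N\gamma\|D^2u\|_p.
\end{equation}

{\em Step 3. The terms containing $b$.}
Let $P$ be the kernel of $\Pi$. It has integral zero, and for every $l$
$$
|P(y)|+2^{-k}|DP(y)|\le N_le_k2^{kd}(1+2^k|y|)^{-l}.
$$
Integrating by parts, and omitting $t$, we see that $[b^iD_i,\Pi]u(x)$ equals
$$
\int\big(DP(x-y)\cdot(b(x)-b(y))+P(x-y)\dv b(y)\big)\,(u(y)-u(x))\,dy.
$$
Integration along rays and Minkowski's inequality give, for every $\varrho>0$,
$$
\Big(\fint_{B_\varrho(x)}|b-b(x)|^{r_0}\Big)^{1/r_0}\le\varrho W(x),\qquad\fint_{B_\varrho(x)}|u-u(x)|\le\varrho U_1(x).
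$$
Define $\alpha\in(0,1)$ by $1/s_0=\alpha+(1-\alpha)/s_1$. By H\"older's inequality
$$
\Big(\fint_{B_\varrho(x)}|u-u(x)|^{s_0}\Big)^{1/s_0}\le2\min\big(U_0,\varrho^\alpha U_0^{1-\alpha}U_1^\alpha\big).
$$
Summing over the balls of radii $2^{j-k}$, $j\ge0$, we arrive at
$$
|[b^iD_i,\Pi]u|+W|\Pi u|\le Ne_kWO_k,\qquad O_k:=\min\big(U_0,2^{-k\alpha}U_0^{1-\alpha}U_1^\alpha\big).
$$

Choose $q\in(1,\min(p,2))$ so close to $1$ that $\beta:=2-2/q<\alpha$, and set $H_k=W^{1/q}2^{k\beta}O_k$. The measure $W(Z_\sigma)\exp(-\int_0^\sigma W)\,d\sigma$ has mass at most one. Use \eqref{kill} and apply H\"older's inequality with respect to this measure. Then \eqref{rep} yields
\begin{multline}\label{point}
4^k|\Pi_ku(z)|\le N4^k\int_0^\infty e_kJ_\sigma^{1/p}G_k(Z_\sigma)\,d\sigma\\
+N\Big(4^k\int_0^\infty e_k\big(J_\sigma^{1/p}H_k(Z_\sigma)\big)^q\,d\sigma\Big)^{1/q}.
\end{multline}
Since $0<\beta<\alpha$, summing two geometric series gives
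\begin{equation}\label{Hk}
\Big(\sum_kH_k^2\Big)^{1/2}\le NW^{1-\beta/2}U_0^{1-\beta}U_1^\beta.
\end{equation}

{\em Step 4. Conclusion.}
Let $\Phi_t$ be the flow of $b$ from time $0$ to time $t$. The map
$$
g\mapsto\tilde g(t,y)=(\det D\Phi_t(y))^{1/p}g(t,\Phi_t(y))
$$
is an isometry of $L_p(\bR^{d+1}_T)$. It transforms $J_\sigma^{1/p}g(Z_\sigma)$ into $\tilde g(t+\sigma,y)$. So it transforms the right side of \eqref{point} into a function bounded by $N\bM_t\tilde G_k+N(\bM_t\tilde H_k^q)^{1/q}$. Here $\bM_t$ is the maximal operator in $t$, and functions are extended by zero to $t\le T$.

For each $y$ apply the Fefferman--Stein theorem in $L_p(\ell_2)$ and in $L_{p/q}(\ell_{2/q})$. With \eqref{LP}, \eqref{Gk}, and \eqref{Hk} this gives
$$
\|D^2u\|_p\le N\big(\|f\|_p+\gamma\|D^2u\|_p+\rho_0^{-2}\|u\|_p+\|W^{1-\beta/2}U_0^{1-\beta}U_1^\beta\|_p\big).
$$
Let $2/p_1=1/p+1/s$. We use H\"older's inequality, the maximal theorem, and the Gagliardo--Nirenberg inequality $\|Du\|_{p_1}^2\le N\|u\|_s\|D^2u\|_p$. They bound the last norm by
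$$
N\|Db\|_r^{1-\beta/2}\|u\|_s^{1-\beta}\|Du\|_{p_1}^\beta\le N\big(\|Db\|_r\|u\|_s\big)^{1-\beta/2}\|D^2u\|_p^{\beta/2}.
$$
It remains to choose $\gamma$ small and apply Young's inequality. \qed

\section{Proof of Theorem \ref{thm:crit}: sufficiency}\label{sec:suf}

Assume $(C_p)$. Then $p>d/2$ by Lemma \ref{lem:crit}. In Steps 1--4 we show that, for large $\lambda$, every tempered solution satisfies
\begin{equation}\label{goal}
\|u\|_{\cV_p(T)}\le N\|f\|_{L_p(\bR^{d+1}_T)}.
\end{equation}
Every solution in $\cV_p(T)$ is tempered, so this gives the estimate and the uniqueness in (iii).

To work with finite quantities, take $n\ge1$ and put
$$
w=\min(1,n^{n_0}\omega^{n_0}),\qquad\|g\|=\|wg\|_{L_p(\bR^{d+1}_T)}.
$$
No constant will depend on $n$. Inequality \eqref{max} applies to $w$ and $w\omega$, and $w(x)\le Nw(X_\sigma)$ for $\sigma\le1$ by \eqref{flow}. Set
$$
I=\|D^2u\|+\|\omega Du\|+\|\omega^2u\|,\qquad[u]_R=\big\||u|+|Du|+|D^2u|\big\|_{L_p((T,\infty)\times B_R)}.
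$$
Call a quantity \emph{negligible} if for every $\kappa>0$ it is bounded by $\kappa I+N_\kappa(\|f\|+[u]_R)$, with $N_\kappa$ and $R=R_\kappa$ independent of $u$, $T$, $n$, and $\lambda\ge0$. For instance, $\|\omega D^2u\|$ and $\|\omega^3u\|$ are negligible. So is $\|\eta\cM(D^2u)\|$, because $\eta\le\kappa+N_\kappa\omega$. Our aim is to show that $I$ itself is negligible.

Let $P_h$ denote convolution in $x$ with the centered Gaussian density of covariance $h\,\mathrm{Id}$. From $P_hu-u=\frac12\int_0^hP_{h'}\Delta u\,dh'$ we get, for $h\le1$,
\begin{equation}\label{heat}
|u-P_hu|+h^{1/2}|D(u-P_hu)|\le Nh\,\cM(D^2u).
\end{equation}

{\em Step 1. The lower derivatives.}
Let $\bar u(z)=P_{\rho^2(x)}u(z)$ and
$$
\varphi(t)=\big\|w(|f|+|D^2u|+\omega|Du|)(t,\cdot)\big\|_{L_p(\bR^d)}.
$$
Use Lemma \ref{lem:gauss} with $\varepsilon=1$ and $h=\rho^2(x)$, so that $g_0=\bar u(z)$. By \eqref{taylor}, \eqref{gauss}, and H\"older's inequality,
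$$
w(x)\Big|\int\Gamma_\sigma\phi_{Z_\sigma}\,dy\Big|\le N\rho_\sigma^{-d/p}\varphi(t+\sigma)\le N\sigma^{-d/(2p)}\varphi(t+\sigma).
$$
For fixed $\sigma_0\in(0,1]$ the point $X_{\sigma_0}$ lies in a ball which depends only on $\sigma_0$. Integrating \eqref{id0} over $[0,\sigma_0]$, we therefore obtain
$$
\sup_xw|\bar u(t,x)|\le N_{\sigma_0}\|w\omega^3u(t+\sigma_0,\cdot)\|_{L_p(\bR^d)}+N\int_0^{\sigma_0}\sigma^{-d/(2p)}\varphi(t+\sigma)\,d\sigma.
$$
The norm of the right side in $L_p(T,\infty)$ is at most
$$
N_{\sigma_0}\|\omega^3u\|+N\sigma_0^{1-d/(2p)}(\|f\|+I).
$$
Since $\sigma_0$ is arbitrary, the norm of $\sup_xw|\bar u|$ in $L_p(T,\infty)$ is negligible. As $\omega^2\in L_p(\bR^d)$, so is $\|\omega^2\bar u\|$. By \eqref{heat}, so is $\|\omega^2u\|$.

The usual interpolation inequality, rescaled to dyadic annuli, gives
$$
\|\omega Du\|\le\kappa\|D^2u\|+N_\kappa\|\omega^2u\|.
$$
Hence $\|\omega Du\|$ is negligible, and so is $\|\Theta\|$, with $\Theta$ from \eqref{Theta}.

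The formula for $P_hu-u$ also gives $w|u-\bar u|\le N\varphi(t)\int_0^1h^{-d/(2p)}\,dh$. Thus
\begin{equation}\label{sup}
\big\|\sup_xw|u|\big\|_{L_p(T,\infty)}\le N(\|f\|+I).
\end{equation}

{\em Step 2. The smoothed Hessian.}
Fix $\varepsilon\in(0,1]$. For $j\ge0$ put
$$
A_j=\{2^j\le\jb x<2^{j+1}\},\qquad A_j^*=\{2^{j-1}<\jb x<2^{j+2}\},
$$
$$
h_j=\varepsilon2^{-jm},\qquad u_j=P_{h_j}u.
$$
For $x\in A_j^*$ use Lemma \ref{lem:gauss} with $h=h_j$, so that $G_0=D^2u_j(z)$. Multiply \eqref{id2} by $1-\sigma$ and integrate over $[0,1]$. By \eqref{gauss} and \eqref{Theta}, the integral in \eqref{id2} is bounded by $N_\varepsilon V_\sigma\Theta(Z_\sigma)$. The same bound holds for $G_\sigma=\int\Gamma_\sigma D^2u\,dy$, because $V\eta\ge1$. Therefore
$$
|D^2u_j(z)|\le N_\varepsilon\int_0^1|F_\sigma|^2V_\sigma\Theta(Z_\sigma)\,d\sigma.
$$

By \eqref{Cp} and \eqref{flow}, $|F_\sigma|^{2p}\le NJ_\sigma(V/V_\sigma)^\theta$, where we may assume $\theta\ge0$. Take $\theta_1\in(\theta,1)$. By \eqref{flow}
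$$
\int_0^1V_\sigma(V_\sigma/V)^{(\theta_1-\theta)/(p-1)}\,d\sigma\le N.
$$
So H\"older's inequality yields
$$
|w(x)D^2u_j(z)|^p\le N_\varepsilon\int_0^1J_\sigma V^{\theta_1}V_\sigma^{1-\theta_1}(w\Theta)^p(Z_\sigma)\,d\sigma.
$$
The sets $A_j^*$ have bounded overlap, and \eqref{hardy} gives
\begin{equation}\label{low}
\sum_j\|1_{A_j^*}D^2u_j\|^p\le N_\varepsilon\|\Theta\|^p.
\end{equation}

{\em Step 3. The rest of the Hessian.}
Let $\zeta_j\in C_0^\infty(A_j^*)$ equal one on $A_j$ and satisfy $|D^i\zeta_j|\le N2^{-ij}$ for $i\le2$. Put $v_j=\zeta_j(u-u_j)$. Multiply $b$ by a cut-off function at scale $2^j$ which equals one on $A_j^*$. The new drift is bounded, and its gradient is at most $N2^{jm}$. Theorem \ref{thm:sob} with $r=\infty$, $s=p$ extends by density to $v_j\in W^{1,2}_p(\bR^{d+1}_T)$. Since $w$ is comparable to a constant on $A_j^*$, it gives
\begin{equation}\label{vj}
\|D^2v_j\|\le N\|(\partial_t+L-\lambda)v_j\|+N2^{jm}\|v_j\|,
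\end{equation}
where $N$ is independent of $j$ and $\varepsilon$.

We have $|L\zeta_j|\le N2^{jm}$. By \eqref{heat}, the function $2^{jm}v_j$ and all terms of $(\partial_t+L-\lambda)v_j$ which contain derivatives of $\zeta_j$ are bounded by $N\varepsilon^{1/2}1_{A_j^*}\cM(D^2u)$. The remaining term is $\zeta_j(f-(\partial_t+L-\lambda)u_j)$. Gaussian integration by parts gives
$$
P_{h_j}\phi_z(x)=\big(\partial_tu_j+\bar a^{ik}D_{ik}u_j+b^iD_iu_j-\lambda u_j+h_j(D_kb^i)D_{ik}u_j\big)(z).
$$
On $A_j^*$ we have $h_j|Db|\le N$. Hence, by \eqref{Theta},
$$
|(\partial_t+L-\lambda)u_j|\le N_\varepsilon\Theta+N|D^2u_j|\quad\text{on }A_j^*.
$$

On $A_j$ we have $D^2u=D^2v_j+D^2u_j$. Sum the $p$-th powers of \eqref{vj} and use \eqref{low} to get
$$
\|D^2u\|\le N\varepsilon^{1/2}I+N\|f\|+N_\varepsilon\|\Theta\|.
$$
Since $\varepsilon$ is arbitrary, $\|D^2u\|$ is negligible, and so is $I$. As $I<\infty$, there are $N$ and $R$ such that
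\begin{equation}\label{almost}
I\le N(\|f\|+[u]_R).
\end{equation}

{\em Step 4. The bounded region.}
Take $n$ so large that $w=1$ on $B_{4R}$, and put
$$
Y=\big\||u|+|Du|\big\|_{L_p((T,\infty)\times B_{2R})}.
$$
We apply \eqref{class}, with the drift $b1_{B_{4R}}$, to $u$ times a cut-off function. A cut-off between $B_R$ and $B_{2R}$ gives $[u]_R\le N(\|f\|+Y)$. A cut-off between $B_{2R}$ and $B_{4R}$ gives $\lambda^{1/2}Y\le N(\|f\|+I)$.

For large $\lambda$ these inequalities and \eqref{almost} imply $I\le N\|f\|$. Use \eqref{sup} and let $n\to\infty$. This proves \eqref{goal}.

{\em Step 5. Existence.}
By \eqref{goal} and density it suffices to find a tempered solution when $f\in C_0^\infty(\bR^{d+1})$. Let $f=0$ for $t\ge S$, and take $p_1>\max(p,d+2)$. The classical theorem, after multiplication by an exponential, gives solutions $u^k$ for the bounded drifts $b1_{B_k}$. They vanish for $t\ge S$ and belong to $W^{1,2}_{p_1}(\bR^{d+1}_{T'})$ for every finite $T'$. By the maximum principle $|u^k|\le Ce^{\lambda t}$, where $C$ depends on $f$ and $\lambda$ but not on $k$.

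Rescale the parabolic cylinder of radius $\jb x^{-m-1}$ about $z$ to unit size. The rescaled drift is bounded uniformly in $z$ and $k$. So the interior estimate which follows from \eqref{class} bounds the $L_{p_1}$-mean of $|Du^k|+|D^2u^k|$ over this cylinder by $C\jb x^{2m+2}e^{\lambda t}$. A subsequence converges weakly in $W^{1,2}_{p_1}$ on bounded sets. Its limit solves the equation, and it is tempered by the choice of $n_0$. Thus (i) implies (iii). \qed

\section{Proof of Theorem \ref{thm:crit}: necessity}\label{sec:nec}

Assume (ii). Then \eqref{apr} holds, with a larger constant, for complex-valued $u\in W^{1,2}_p(\bR^{d+1}_T)$ of bounded support.

{\em Step 1. Wave packets.}
We claim that there is $N_1$ with the following property. For every $\Lambda$ there is $R$ such that
\begin{equation}\label{datko}
\int_0^{\tau_1}k_z(\tau,\tau_1)\,d\tau\le N_1\qquad\text{whenever }|x|\ge R,\ \tau_1\le\Lambda.
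\end{equation}

Let $\tau_1=\tau(\sigma_1)$ and $\sigma_2=\sigma_1+1/V_{\sigma_1}$. For large $|x|$, \eqref{flow} shows that $\sigma_2\le N_\Lambda/V\le1$. It also shows that $(V_\sigma/V)^{\pm1}$ and $|F_\sigma^{\pm1}|$ are bounded by $N_\Lambda$ on $[0,\sigma_2]$. Take a unit vector $e$ and put
$$
\xi_\sigma=V_{\sigma_1}^{1/2}(F_{\sigma_1}F_\sigma^{-1})^*e,\qquad A_\sigma=\exp\int_0^\sigma\bar a(Z_{\sigma'})\xi_{\sigma'}\cdot\xi_{\sigma'}\,d\sigma'.
$$
The integral of $|Db(Z_\sigma)|$ over $[\sigma_1,\sigma_2]$ is bounded. Together with \eqref{flow} this gives, with constants independent of $\Lambda$,
$$
\sigma_2\le N/V_{\sigma_1},\qquad|\xi_\sigma|^2\le NV_{\sigma_1},\qquad1\le A_\sigma\le N\qquad\text{on }[0,\sigma_2],
$$
and $J_\sigma\le NJ_{\sigma_1}$ on $[\sigma_1,\sigma_2]$.

Let $\chi$ be the continuous function which equals one on $[0,\sigma_1]$, is linear on $[\sigma_1,\sigma_2]$, and vanishes after $\sigma_2$. Fix $\psi\in C_0^\infty(B_1)$ with $\|\psi\|_{L_p}=1$, and let $\ell=H\rho(x)$ with $H\ge1$. Define $u$ on $\bR^{d+1}_t$ by
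$$
u(t+\sigma,X_\sigma+y)=\chi(\sigma)A_\sigma\Psi,\qquad\Psi=e^{i\xi_\sigma\cdot y}\psi(F_\sigma^{-1}y/\ell).
$$
The factor $\Psi$ depends only on $F_\sigma^{-1}y$, so it is annihilated by $\partial_t+b^i_{Z_\sigma}D_i$. Hence
\begin{align*}
\partial_tu+Lu-\lambda u={}&\chi'A_\sigma\Psi+\bar a^{ij}(Z_\sigma)\big(D_{ij}u+\xi^i_\sigma\xi^j_\sigma u\big)\\
&+\big(a^{ij}-\bar a^{ij}(Z_\sigma)\big)D_{ij}u+(b^i-b^i_{Z_\sigma})D_iu-\lambda u.
\end{align*}

The support of $u$ has measure at most $N_\Lambda\ell^d/V$, and
$$
|D_{ij}u+\xi_\sigma^i\xi_\sigma^ju|\le N_\Lambda V/H,\qquad|D^ju|\le N_\Lambda V^{j/2}\quad(j\le2).
$$
Put $Y=(\ell^dV_{\sigma_1}^{p-1}J_{\sigma_1})^{1/p}$, and note that $(\ell^dV^{p-1})^{1/p}\le N_\Lambda Y$. In the formula for $\partial_tu+Lu-\lambda u$, the first term has $L_p$-norm at most $NY$, and the second at most $N_\Lambda Y/H$. For fixed $\Lambda$ and $H$ the last three terms have norm $o(1)Y$ as $|x|\to\infty$, uniformly in $t$, $\tau_1$, and $e$. This follows from Assumption \ref{as:b}(i), from \eqref{taylor}, and from $V\to\infty$. On the other hand,
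$$
\|D^2u\|_{L_p}\ge\Big(\ell^d\int_0^{\sigma_1}|\xi_\sigma|^{2p}J_\sigma\,d\sigma\Big)^{1/p}-N_\Lambda Y/H.
$$

Choose $H$ large and then $|x|$ large. Then \eqref{apr} with $T=t$ gives
$$
V_{\sigma_1}\int_0^{\sigma_1}|(F_{\sigma_1}F_\sigma^{-1})^*e|^{2p}\,\frac{J_\sigma}{J_{\sigma_1}}\,d\sigma\le N,
$$
where $N$ is independent of $\Lambda$. Summing over the vectors $e$ of a basis, and recalling that $d\tau=V_\sigma\,d\sigma$, we obtain \eqref{datko}.

{\em Step 2. Decay.}
We argue as in Datko's theorem \cite{Da}. Let $|x|\ge R$. For $1\le\tau_1\le\Lambda$, \eqref{sub} and \eqref{datko} give
$$
k_z(0,\tau_1)\le\int_0^1k_z(0,\tau)k_z(\tau,\tau_1)\,d\tau\le e^NN_1.
$$
For $\tau_1\le1$ we have $k_z(0,\tau_1)\le e^N$. So $k_z(0,\tau_1)\le N_2$ for all $\tau_1\le\Lambda$, with $N_2$ independent of $\Lambda$. Consequently
$$
\Lambda k_z(0,\Lambda)\le\int_0^\Lambda k_z(0,\tau)k_z(\tau,\Lambda)\,d\tau\le N_1N_2.
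$$
With $\Lambda=2N_1N_2$ we get \eqref{finite}, and Lemma \ref{lem:crit} gives (i). This completes the proof of Theorem \ref{thm:crit}. \qed

\section{Examples}\label{sec:ex}

Let $b$ be independent of $t$ and satisfy Assumption \ref{as:b}. Suppose that there is a field $b_0\in C^2(\bR^d\setminus\{0\})$, homogeneous of degree $m+1$, such that
$$
|b-b_0|+|x|\,|Db-Db_0|=o(|x|^{m+1})\quad\text{as }|x|\to\infty.
$$
If $b$ is a polynomial, then $b_0$ is its part of highest degree. Consider the flow on the unit sphere and the linear equation over it given by
\begin{equation}\label{sphere}
\dot\vartheta=b_0(\vartheta)-(\vartheta\cdot b_0(\vartheta))\vartheta,\qquad\dot{\mathsf F}=Db_0(\vartheta)\mathsf F,\quad\mathsf F_0=\mathrm{Id}.
\end{equation}
For an ergodic invariant probability measure $\mu$ of this flow, let
$$
\chi(\mu)=-\lim_{\tau\to\infty}\tau^{-1}\int\log|\mathsf F_\tau|\,d\mu
$$
be the weakest rate of contraction.

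\begin{theorem}\label{thm:lyap}
Condition $(C_p)$ holds if and only if, for every such $\mu$,
$$
2p\,\chi(\mu)>\int\big(m\,\vartheta\cdot b_0-\dv b_0\big)\,d\mu.
$$
\end{theorem}

\begin{proof}
As $|x|\to\infty$, the pair $(X/|X|,F)$, considered in the time $\tau$, approaches the solution of \eqref{sphere} starting at $x/|x|$. The convergence is uniform in the direction of $x$ and on bounded intervals of $\tau$. Hence $\log k_z(0,\Lambda)=f_\Lambda(x/|x|)+o(1)$, where
$$
f_\Lambda=2p\log|\mathsf F_\Lambda|+\int_0^\Lambda\big(m\,\vartheta\cdot b_0-\dv b_0\big)(\vartheta_\tau)\,d\tau.
$$
By Lemma \ref{lem:crit}, $(C_p)$ means that $\max f_\Lambda<0$ for some $\Lambda$.

The family $f_\Lambda$ is continuous and subadditive over a flow on a compact space. For such families $\inf_\Lambda\Lambda^{-1}\max f_\Lambda$ equals the supremum of $\lim_{\Lambda\to\infty}\Lambda^{-1}\int f_\Lambda\,d\mu$ over ergodic $\mu$, and the supremum is attained (\cite{Sc}, \cite[Appendix]{Mo}). The assertion follows.
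\end{proof}

Now let $b_0=-DU$, where $U$ is convex, positive away from the origin, and homogeneous of degree $m+2$. The flow on the sphere is a gradient flow, so its ergodic measures are the point masses at the critical points of $U$ restricted to the sphere. Thus \eqref{apr} holds if and only if
\begin{equation}\label{grad}
2p\,\lambda_{\min}(D^2U)>\Delta U-m(m+2)U\quad\text{at all these critical points}.
\end{equation}

Let $d\ge2$. For $U=|x|^{m+2}/(m+2)$ this reads $2p>d$. For $U=\frac14\sum_i(x^i)^4$ it reads $0>1$ at the point $(1,0,\dots,0)$.

Next take $U=\frac14(|x|^4+c\sum_i(x^i)^4)$ with $c>0$. At a critical point some number $k\in\{1,\dots,d\}$ of the coordinates equal $\pm k^{-1/2}$ and the others vanish. The right side of \eqref{grad} is then $d+3c-2c/k$. The least eigenvalue is $1$ for $k<d$ and $1+3c/d$ for $k=d$. The worst case is $k=d-1$. This verifies all three lines of \eqref{examples}.

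Finally, we show that the threshold $d/2$ is sharp for elliptic equations as well. Let $Lu=\Delta u-\jb x^mx\cdot Du$, $\lambda>0$, and $1<p\le d/2$, so that $d\ge3$. Write $r=|x|$ and take $f=-\phi(r)x^1/r$, where $0\le\phi\in C_0^\infty(0,\infty)$ and $\phi\not\equiv0$.

Since $L\jb x^2<0$ for large $|x|$, the maximum principle holds for bounded functions. So $Lu-\lambda u=f$ has exactly one bounded solution, namely the limit of the solutions of the Dirichlet problems in balls. It has the form $u=g(r)x^1/r$ with $g>0$. For large $R$ the function $(1+2\lambda m^{-1}r^{-m})x^1/r$ is a subsolution of the homogeneous equation in $\{x^1>0,\ r>R\}$. By comparison, $\inf_{r>R}g>0$.

The second derivative of $u$ in a direction orthogonal to $x$ and to the first axis equals $(g/r)'x^1/r$. Since $g/r\to0$, Hardy's inequality gives
$$
\int_R^\infty g^pr^{d-1-2p}\,dr\le N\int_R^\infty|(g/r)'|^pr^{d-1}\,dr\le N\int_{\bR^d}|D^2u|^p\,dx.
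$$
The first integral diverges. Hence $D^2u\notin L_p(\bR^d)$, although $f\in C_0^\infty(\bR^d)$.

\end{document}
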